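\documentclass[12pt]{amsart}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The Francsics--Lax domain]{A short derivation of the Francsics--Lax fundamental domain for the Picard modular group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Francsics and Lax proved that eight explicit inequalities cut out of a triangular prism a fundamental domain for the Picard modular group $PU(2,1;\Z[i])$. We give a short, self-contained proof. One estimate at a vertex of the triangle, together with a parity condition, leaves two families of competing inequalities, and plane geometry disposes of both. We also recover the necessity of all eight inequalities and the geometric properties of the domain.
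\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the theorem of Francsics and Lax \cite{FL2} describing a fundamental domain for the Picard modular group $\Gamma=PU(2,1;\Z[i])$. This group acts on the complex hyperbolic plane, which we realize as
$$D^2=\{z\in\C^2;\ \Im z_2>\tfrac12|z_1|^2\}.$$

The proof in \cite{FL2} starts from a semi-explicit domain, obtained in \cite{FL1} by means of Siegel sets, and removes the superfluous inequalities in fifteen lemmas. The group has since been studied in other ways. Falbel--Francsics--Parker \cite{FFP} built a different fundamental domain and applied the Poincar\'e polyhedron theorem. Yasaki \cite{Y} constructed a spine by classifying configurations of isotropic vectors. Falbel--Francsics--Lax--Parker \cite{FFLP} found generators by a Euclidean algorithm, and Mark--Paupert \cite{MP} derived a presentation from a covering by horoballs. For the eight inequalities themselves we know of no earlier proof other than the original one.

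Our argument replaces the elimination in \cite{FL2} by the three short Lemmas \ref{vertex}--\ref{two}. It uses no result from the papers just cited. In particular it needs no Siegel set, no polyhedron theorem, no count of cusps and no machine computation. The ideas that we borrow are credited in Section \ref{outline}.

Write $z_j=x_j+iy_j$, let $\Delta\subset\C$ be the closed triangle with vertices $0,1,i$, and put $L_1(z)=z_2$ and
\begin{align*}
L_{3+r}(z)&=r+i-(1+i)z_1+z_2, && r=-1,0,1,\\
L_{5+\frac{1+r}{2}}(z)&=r+i-2iz_1+2z_2, && r=-1,1,\\
L_{7+\frac{1+r}{2}}(z)&=r+i-2z_1+2z_2, && r=-1,1.
\end{align*}
We prove all three theorems of \cite{FL2}. The first is the main one.

\begin{thm}\label{t1}
The set
\begin{align*}
\F=\{z\in D^2;\ & z_1\in\Delta,\ |x_2|\le\tfrac12,\\
& |L_j(z)|^2\ge1\ \ (1\le j\le4),\quad |L_j(z)|^2\ge2\ \ (5\le j\le8)\}
\end{align*}
is a fundamental domain for $\Gamma$.
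\end{thm}

The second theorem identifies the automorphisms behind the inequalities. The maps $J,N,A,M$ are defined in Section 2.

\begin{thm}\label{t2}
The transformations $G_1=J$ and
\begin{align*}
G_{3+r}&=JN_{(1+i,r+i)}M_{-1}, && r=-1,0,1,\\
G_{5+\frac{1+r}{2}}&=N_{(1,\frac{r+i}{2})}JN_{(-1+ri,r+i)}A_{\sqrt2}M_{\frac{-1+ri}{\sqrt2}}, && r=-1,1,\\
G_{7+\frac{1+r}{2}}&=N_{(i,\frac{r+i}{2})}JN_{(-r-i,r+i)}A_{\sqrt2}M_{\frac{-1+ri}{\sqrt2}}, && r=-1,1,
\end{align*}
belong to $\Gamma$. The first four have dilation parameter $1$, the last four have dilation parameter $\sqrt2$, and
$$\F=\{z\in D^2;\ z_1\in\Delta,\ |x_2|\le\tfrac12,\ |\det G_j'(z)|\le1,\ j=1,\dots,8\}.$$
Omitting any one of the eight transformations gives a strictly larger set.
\end{thm}

\begin{thm}\label{t3}
(i) The involution $S(z_1,z_2)=(i\bar z_1,-\bar z_2)$ maps $\F$ onto itself.

(ii) The slice of $\F$ at $z_1=0$ is the classical modular domain, given by $|x_2|\le\frac12$, $y_2>0$, $|z_2|\ge1$.

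(iii) For every $t\ge(1+\sqrt2)/2$,
$$\F\cap\{y_2\ge t\}=\{z\in\C^2;\ z_1\in\Delta,\ |x_2|\le\tfrac12,\ y_2\ge t\}.$$
\end{thm}

\begin{rem}
In \cite{FL2} the condition $z\in D^2$ is implicit in the definition of a fundamental domain. Given the other conditions defining $\F$, it just says that $y_2>0$.
\end{rem}

\section{Preliminaries}

We keep the conventions of \cite{FL2}. Thus
$$\Gamma=\{G\in SL(3,\Z[i]);\ G^*CG=C\},\qquad
C=\begin{pmatrix}0&0&i\\0&1&0\\-i&0&0\end{pmatrix},$$
and a matrix acts on $z$ through the homogeneous coordinates $\zeta=(1,z_1,z_2)^T$. The action is faithful, because $1$ is the only cube root of unity in $\Z[i]$.

If $G\in\Gamma$ has first row $(a,b,c)$, we denote its denominator by
$$\ell_G(z)=a+bz_1+cz_2$$
and call $\delta=|c|$ its \emph{dilation parameter}. As for any projective map of $\C^2$ given by a matrix of determinant $1$,
\begin{equation}\label{jac}
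\det G'(z)=\ell_G(z)^{-3}.
\end{equation}
The \emph{height} of $z$ is $h(z)=y_2-\frac12|z_1|^2=-\frac12\zeta^*C\zeta$. From $G^*CG=C$ we get
\begin{equation}\label{height}
h(G(z))=h(z)/|\ell_G(z)|^2.
\end{equation}
Since $C^2=I$ we also have $GCG^*=C$, and the upper left entry of this identity reads
\begin{equation}\label{null}
|b|^2=2\Im(a\bar c).
\end{equation}

\begin{ex}
The following matrices have determinant $1$ and preserve $C$:
$$N_{(\gamma,\tau)}=\begin{pmatrix}1&0&0\\ \gamma&1&0\\ \tau&i\bar\gamma&1\end{pmatrix},\qquad
J=\begin{pmatrix}0&0&i\\0&-1&0\\-i&0&0\end{pmatrix},$$
$$A_\delta=\operatorname{diag}(\delta^{-1},1,\delta),\qquad
M_\beta=\operatorname{diag}(\beta,\beta^{-2},\beta).$$
Here $\Im\tau=\frac12|\gamma|^2$, $\delta>0$ and $|\beta|=1$. A product of such matrices lies in $\Gamma$ as soon as its entries are Gaussian integers.
\end{ex}

\begin{defn}
An \emph{isotropic form} is a function $\ell(z)=a+bz_1+cz_2$ whose coefficients $a,b,c\in\Z[i]$ satisfy (\ref{null}) and $c\ne0$.
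\end{defn}

\begin{defn}
A closed subset of $D^2$ is a \emph{fundamental domain} for a group if it meets every orbit, and if no element other than $I$ sends an interior point of the set to a point of the set.
\end{defn}

In real coordinates,
\begin{equation}\label{real}
\begin{aligned}
L_{3+r}&=(r-x_1+y_1+x_2)+i(1-x_1-y_1+y_2),\\
L_{5+\frac{1+r}{2}}&=(r+2y_1+2x_2)+i(1-2x_1+2y_2),\\
L_{7+\frac{1+r}{2}}&=(r-2x_1+2x_2)+i(1-2y_1+2y_2).
\end{aligned}
\end{equation}
The map $S$ exchanges $x_1$ with $y_1$ and changes the sign of $x_2$. It therefore permutes the functions $|L_j|$, fixing the indices $1$ and $3$ and exchanging
\begin{equation}\label{sym}
2\leftrightarrow4,\qquad 5\leftrightarrow8,\qquad 6\leftrightarrow7.
\end{equation}
Hence $S(\F)=\F$. Finally, the conditions $|x_2|\le\frac12$, $y_2>0$, $|z_2|\ge1$ show that on $\F$
\begin{equation}\label{mod}
y_2\ge\tfrac{\sqrt3}{2},\qquad |z_2+k|\ge1\quad\text{for all }k\in\Z.
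\end{equation}

\subsection{Outline of the proof}\label{outline}

As in the classical method of Ford \cite{F}, we choose a highest point in each orbit and normalize it by the stabilizer of $\infty$. This step (Lemma \ref{reduce}) is standard; compare \cite{FL1}, \cite{FFLP}, \cite{Y}. By (\ref{height}), the real task is to show that $|\ell|\ge1$ on $\F$ for every isotropic form $\ell$.

From \cite{FL2} we take the transformations $G_j$, the symmetry $S$, and the idea of bounding $|\ell|$ from below by $\Im(\bar c\ell)/|c|$ and $y_2\ge\sqrt3/2$. In that paper the coefficients are first enumerated, and the estimates over $\Delta$ are then made case by case. We reverse the order. The function $\Im(\bar c\ell)$ is affine in $z_1$, so it is smallest at a vertex of $\Delta$, and by symmetry we can take this vertex to be $1$. There the estimate involves only the integers $|c|^2$ and $|b+ic|^2$, which have the same parity. Just three pairs of values survive, and they fall into two classes. Testing at vertices is also familiar from the covering arguments of \cite{Z} and \cite{MP}, where it serves to place a polyhedron inside an isometric sphere.

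\section{Proof of the Main Theorems}

We begin with two routine lemmas.

\begin{lem}\label{eight}
The transformations $G_1,\dots,G_8$ lie in $\Gamma$. Moreover $|\ell_{G_j}|^2=|L_j|^2$ for $j\le4$, and $|\ell_{G_j}|^2=\frac12|L_j|^2$ for $j\ge5$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{eight}]
The first four are products of integral matrices, with $\ell_{G_1}=iL_1$ and $\ell_{G_{3+r}}=-iL_{3+r}$. For the others put $\lambda=-1+ri$, so that $\lambda^2=-2ri$ and $\lambda(r+i)=-2r$. Taking $v=1$ for $G_5,G_6$ and $v=i$ for $G_7,G_8$, we find
$$N_{(v,\frac{r+i}{2})}JN_{(v\lambda,r+i)}\operatorname{diag}(\tfrac\lambda2,ri,\lambda)
=\begin{pmatrix}-ri&\bar v\lambda&i\lambda\\0&-1&iv\lambda\\0&0&-ri\end{pmatrix}.$$
This matrix is integral, and its denominator is $\frac{i\lambda}{2}(r+i-2i\bar vz_1+2z_2)=\frac{i\lambda}{2}L_j$.
\end{proof}

\begin{lem}\label{reduce}
(i) The elements $G\in\Gamma$ with $c=0$ satisfy $|\ell_G|=1$ and form a group $\Gamma_\infty$. The prism $\Pi=\{z\in D^2;\ z_1\in\Delta,\ |x_2|\le\frac12\}$ is a fundamental domain for $\Gamma_\infty$.

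(ii) The height attains a maximum on every $\Gamma$-orbit in $D^2$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{reduce}]
(i) If $c=0$, then $b=0$ by (\ref{null}), and $a$ is a unit since it divides $\det G$. So $\Gamma_\infty$ is the group of affine maps in $\Gamma$; they have coefficients in $\Z[i]$ and satisfy $h\circ G=h$. Comparing the terms of degree two, one and zero in this identity gives
$$G(z)=\bigl(\varepsilon z_1+\gamma,\ z_2+i\bar\gamma\varepsilon z_1+k+\tfrac i2|\gamma|^2\bigr),$$
with $\varepsilon^4=1$, $\gamma\in(1+i)\Z[i]$ and $k\in\Z$. Conversely, every such map equals $N_{(\gamma,k+i|\gamma|^2/2)}M_\varepsilon\in\Gamma_\infty$.

The four triangles $\varepsilon\Delta$ tile the square $|x_1|+|y_1|\le1$, and the translates of this square by $(1+i)\Z[i]$ tile $\C$. So we can move any point into $\Pi$ by choosing first $\varepsilon,\gamma$ and then $k$. If the point is interior to $\Pi$, the only possible choice is $\varepsilon=1$, $\gamma=0$, $k=0$.

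(ii) By (\ref{null}),
$$|b+ic\bar z_1|^2+2|c|^2h(z)=2\Im(\bar c\,\ell_G(z))\le2|c|\,|\ell_G(z)|.$$
For fixed $z$, the condition $|\ell_G(z)|\le1$ therefore bounds $c$, then $b$, and then $a$. By (\ref{height}), the height takes only finitely many values $\ge h(z)$ on the orbit of $z$.
\end{proof}

\subsection{The estimate at a vertex}

\begin{lem}\label{vertex}
If some isotropic form has modulus less than $1$ somewhere on $\F$, then so does an isotropic form with
$$(|c|^2,\,|b+ic|^2)=(1,1),\ (2,0)\ \text{or}\ (4,0).$$
\end{lem}

\begin{proof}[Proof of Lemma \ref{vertex}]
Suppose that $|\ell(z)|<1$ with $z\in\F$. The real affine function
$$f(w)=2\Im\bigl(\bar c(a+bw)\bigr)=|b|^2+2\Im(b\bar cw)$$
takes its minimum over $\Delta$ at a vertex $v\in\{0,1,i\}$. By (\ref{mod}),
\begin{equation}\label{v}
f(v)+\sqrt3\,|c|^2\le f(z_1)+2y_2|c|^2=2\Im(\bar c\,\ell(z))<2|c|.
\end{equation}
We may assume that $v=1$. Indeed, if $v=0$ then $|b|^2<2|c|-\sqrt3|c|^2<1$, so $b=0$ and $f$ is constant. If $v=i$, we replace $z$ by $S(z)$ and $\ell$ by the isotropic form $\overline{\ell\circ S}=\bar a-i\bar bz_1-\bar cz_2$, which replaces $f(w)$ by $f(i\bar w)$.

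Put $n=|c|^2$ and $m=|b+ic|^2$. Then $m-n=f(1)=2\Im(\bar c(a+b))$ is even, and (\ref{v}) becomes
$$m<2\sqrt n-(\sqrt3-1)n.$$
The right side is negative for $n\ge8$. The positive sums of two squares below $8$ are $n=1,2,4,5$, where it equals $1.26\ldots$, $1.36\ldots$, $1.07\ldots$, $0.81\ldots$ respectively. Since $m\ge0$ and $m\equiv n\pmod2$, only the three stated pairs remain.
\end{proof}

\subsection{Estimates for the two remaining classes}

\subsubsection{Forms with dilation $\delta=1$}

\begin{lem}\label{one}
An isotropic form with $|c|=|b+ic|=1$ satisfies $|\ell|\ge1$ on $\F$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{one}]
Let $z\in\F$. Dividing by the unit $c$, we may assume that $c=1$. Then $b+i$ is a unit, and $2\Im(a+b)=|b+i|^2-1=0$. Thus $k=a+b$ lies in $\Z$ and
$$\ell(z)=z_2+k+u,\qquad u=b(z_1-1),\qquad b\in\{-1-i,\ 0,\ -2i,\ 1-i\}.$$

If $b=-1-i$, then $\ell(z)=r+i-(1+i)z_1+z_2$ with $r=k+1$. Its real part is $r+(y_1-x_1+x_2)$, and $|y_1-x_1+x_2|\le\frac32$. So the minimum of its modulus over all $r\in\Z$ is attained at $r=-1$, $0$ or $1$. That minimum is at least $1$ by the definition of $\F$.

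For the other three values of $b$ put $p=1-x_1$, so that $0\le y_1\le p$. Then $u$ is $0$, $2y_1+2ip$ or $(y_1-p)+i(y_1+p)$, and in each case $\Im u\ge|\Re u|$. Let $U$ be the part of the upper half plane outside all the open unit discs centered at points of $\Z$. It is the region on and above a continuous graph made of circular arcs whose slopes are at most $1/\sqrt3<1$ in absolute value. Hence $U+u\subset U$. By (\ref{mod}) we have $z_2+k\in U$, so $\ell(z)\in U$ and $|\ell(z)|\ge1$.
\end{proof}

\subsubsection{Forms with dilation $\delta=\sqrt2$ or $2$}

\begin{lem}\label{two}
An isotropic form with $b=-ic$ and $|c|^2\in\{2,4\}$ satisfies $|\ell|\ge1$ on $\F$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{two}]
Let $z\in\F$. Since $c$ divides $2$, the number $2a/c$ is a Gaussian integer, and its imaginary part is $1$ by (\ref{null}). Thus, for some $r\in\Z$,
$$\ell(z)=\tfrac c2W,\qquad W=r+i-2iz_1+2z_2,$$
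and $|\ell(z)|^2\ge\frac12|W|^2$. If $x_1\le\frac12$, then $\Im W=1-2x_1+2y_2\ge\sqrt3$ and we are done. So let $x_1>\frac12$, and hence $y_1<\frac12$.

Suppose that $r$ is odd. We have $\Re W=r+(2y_1+2x_2)$ and $|2y_1+2x_2|\le2$. So the minimum of $|W|^2$ over all odd $r$ is attained at $r=-1$ or $1$. That minimum is at least $2$ by the definition of $\F$.

Suppose that $r$ is even. Then $4|a|^2=|c|^2(r^2+1)$ forces $|c|=2$. Since $|2z_1-1|\le(2x_1-1)+2y_1\le1$, we get from (\ref{mod})
\[
|\ell(z)|=\bigl|2(z_2+\tfrac r2)-i(2z_1-1)\bigr|\ge2-1=1.\qedhere
\]
\end{proof}

Lemmas \ref{vertex}--\ref{two} for $c\ne0$, and Lemma \ref{reduce}(i) for $c=0$, give the following.

\begin{cor}\label{key}
For all $G\in\Gamma$ and $z\in\F$ we have $|\ell_G(z)|\ge1$, that is, $h(G(z))\le h(z)$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{t1}]
By Lemma \ref{reduce}, every orbit has a highest point $z$, and we can take it in $\Pi$ because $\Gamma_\infty$ preserves the height. By (\ref{height}), $|\ell_{G_j}(z)|\ge1$ for $j=1,\dots,8$. So $z\in\F$ by Lemma \ref{eight}.

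Now let $z$ be an interior point of $\F$, and suppose that $G(z)\in\F$ with $G\in\Gamma$. Corollary \ref{key}, applied to $G$ and to $G^{-1}$, gives $h(G(z))=h(z)$. Thus $|\ell_G(z)|=1$, while $|\ell_G|\ge1$ near $z$. A nonconstant complex affine function is an open map, so $\ell_G$ is constant. Hence $G\in\Gamma_\infty$, and $G=I$ by Lemma \ref{reduce}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Everything except the last assertion follows from Lemma \ref{eight} and (\ref{jac}). For the last assertion we need, for each $j$, a point of $\Pi$ at which only the $j$th inequality fails. By (\ref{sym}) it is enough to treat $j=1,3,4,5,6$. We read the values from (\ref{real}).

At $(0,\frac i2)$ we have $|L_1|=\frac12$ and $\Im L_j\ge\frac32$ for $j\ge2$. This settles $j=1$. Next put $w_\pm=\pm\frac12+\frac78i$, so that $|w_\pm|^2=\frac{65}{64}>1$.

At $(\frac{5+3i}{8},w_\pm)$ we have $L_{3+r}=r-\frac14\pm\frac12+\frac78i$, and $\Im L_j\ge\frac32$ for $j\ge5$. Only $j=3$ fails for the upper sign, and only $j=4$ for the lower sign.

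At $(1,w_\pm)$ we have $|L_{3+r}|=|r-1+w_\pm|>1$, $\Im L_7=\Im L_8=\frac{11}{4}$, and $L_{5+\frac{1+r}{2}}=r\pm1+\frac34i$. Only $j=5$ fails for the upper sign, and only $j=6$ for the lower sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Part (i) was shown with (\ref{sym}). For (ii), if $z_1=0$ and $z_2$ lies in the modular domain, then (\ref{real}) gives $\Im L_j\ge1+y_2>\sqrt2$ for $j\ge2$, so these seven inequalities hold automatically. For (iii), let $z_1\in\Delta$ and $y_2\ge(1+\sqrt2)/2$. Then $z\in D^2$, and (\ref{real}) gives $\Im L_j\ge y_2>1$ for $j\le4$ and $\Im L_j\ge2y_2-1\ge\sqrt2$ for $j\ge5$. So all eight inequalities hold.
\end{proof}

\end{document}
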